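# A short proof of complex a priori bounds for Lorenz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaidashev and Gorbovickis proved that analytic Lorenz maps of bounded type with real a priori bounds have complex a priori bounds. We give a short, self-contained proof with the same hypotheses and the same uniformity, for every critical exponent $\alpha>1$. The range of the power-like extension is a union of three round discs. The main estimate is one application of Harnack's inequality.

## 1. Introduction

### The theorem

Fix $\alpha>1$. We write $\mathbb H$ for the upper half-plane, $\overline{\mathbb H}=\mathbb H\cup\mathbb R$, and $\mathbb D(z,r)$ for an open disc. For an open interval $T$ put $\mathbb C_T=(\mathbb C\setminus\mathbb R)\cup T$. For complex sets and maps, "symmetric" refers to complex conjugation. We recall the definitions of [GG].

A *Lorenz map* $f:[0,1]\setminus\{c\}\to[0,1]$ has increasing branches $f_-$ on $[0,c]$ and $f_+$ on $[c,1]$, with $f_-(0)=0$, $f_+(1)=1$ and
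$$f_\pm(x)=\eta_\pm(|x-c|^\alpha).$$
Here $\eta_\pm$ are real-analytic diffeomorphisms of closed intervals. The critical values are $v_\pm=f_\pm(c)$.

The map is *renormalizable* if there is an interval $C=(p,q)$, with $v_+<p<c<q<v_-$, such that:

- the first return map to $C$ is an iterate $f^{\tau_-}$ on $(p,c)$ and an iterate $f^{\tau_+}$ on $(c,q)$;
- this return map extends to a Lorenz map of $[p,q]$ without interior fixed points, and the image of each of its branches contains $c$.

Taking the maximal such $C$ and rescaling it to $[0,1]$ gives the renormalization $\mathcal Rf$. The *type* of $f$ is the pair of permutations that records the order of the iterates of $(p,c)$ and of $(c,q)$ before their returns. For a set $\Theta$ of types, $\mathcal S^n_\Theta$ is the set of $n$ times renormalizable maps whose first $n$ types lie in $\Theta$.

The map $f$ has *real $(\delta,\Delta)$-bounds of level $n$* if each of $f,\mathcal Rf,\dots,\mathcal R^nf$ satisfies
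$$\delta\le c\le1-\delta,\qquad |\eta_\pm''/\eta_\pm'|\le\Delta .$$

It belongs to $\mathbf L_r$ if the following hold for both signs.

- **(L1)** With $Y$ the interior of the range of $f_\pm$, the inverse $f_\pm^{-1}$ extends to a symmetric univalent map on $\{z\in\mathbb C_Y:\operatorname{dist}(z,Y)<r\}$.
- **(L2)** The power law holds on the disc of radius $r$ about the critical value. That is, $\eta_\pm^{-1}$ extends univalently to $\mathbb D(v_\pm,r)$.

This is [GG, Definition 2.6] written for the inverse branches, which is the form in which it is used there.

A *power-like extension* of $f$ consists of symmetric simply connected domains $U_\pm\Subset D$ and conformal extensions
$$f_\pm:U_\pm\to V_\pm=(D\setminus\mathbb R)\cup f_\pm(I_\pm),$$
where $I_\pm=U_\pm\cap\mathbb R$ are disjoint open intervals with common endpoint $c$. For $0<\nu<1/2$, it belongs to $\mathbf H(\nu)$ if
$$U_\pm\Subset V_\pm,\quad \operatorname{mod}(U_\pm,V_\pm)\ge\nu,\quad \operatorname{diam}D\le1/\nu,\quad c\in[\nu,1-\nu],\quad f\in\mathbf L_\nu .$$
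Here $\operatorname{mod}(U,V)$ is the supremum of the moduli of annuli in $V\setminus\overline U$ that separate $\overline U$ from $\partial V$.

**Theorem** ([GG, Theorem 2.10]). *For all $\delta,\Delta>0$ and every finite set $\Theta$ of types there is $\nu>0$ with the following property. For every $r>0$ there is $n_0=n_0(r,\delta,\Delta,\Theta)$ such that, if $n\ge n_0$ and $f\in\mathbf L_r\cap\mathcal S_\Theta^{n+1}$ has real $(\delta,\Delta)$-bounds of level $n$, then $\mathcal R^nf$ has a power-like extension in $\mathbf H(\nu)$.*

### Previous work

Complex bounds for unimodal maps of bounded type are due to Sullivan [Su]. See [LS, LY] for arbitrary combinatorics and [Ya, FM] for critical circle maps.

The only proof for Lorenz maps that we know of is that of [GG], which follows the method of [LY, Ya]. It constructs Koebe space around the renormalization intervals and bounds the intersection multiplicity of its pullbacks. It then follows complex backward orbits by an induction over the renormalization levels, using "flowers" of Poincaré neighbourhoods and estimates for distorted roots.

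Levin [Le1] recently gave a soft proof of Sullivan's theorem for unimodal maps of the Epstein class with a quadratic critical point. He passes to a limiting tower, shows that the Julia set of its bottom map is compactly contained in a slit plane, and then applies an existence theorem for polynomial-like restrictions [Le2]. The version of that theorem used in [Le1] concerns a single proper holomorphic map, so it does not apply as it stands to Lorenz maps.

### What is new

The contribution is the proof. Its centre is Lemma 1. This lemma concerns a holomorphic map of $\mathbb H$ into a sector of opening $\pi/\alpha$, continuous up to $\mathbb R$, whose image accumulates on only a bounded part of $\mathbb R$. It shows that such a map sends the upper half of an explicit domain compactly into that domain. For limits of renormalizations, the hypothesis can be checked without any estimate (Lemma 7).

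This replaces the flowers, the distorted roots and the complex induction of [GG]. We also pull back only the renormalization intervals themselves. Their pullbacks are disjoint, so the combinatorial construction of Koebe space is not needed. In contrast to [Le1], we use no Julia set and no existence theorem for polynomial-like restrictions. The proof uses compactness and gives no explicit value of $\nu$.

Several ingredients have earlier sources.

- Playing a root against a large Poincaré neighbourhood goes back to [Su]; see also [LS, Lemma 15.1].
- Towers were developed by McMullen [Mc]. Levin [Le1] uses them for complex bounds, and he also uses forward iteration at a higher level, as we do in Lemma 7.
- Lemma 4 is a form of the almost Schwarz lemma of [FM] and [GG].
- The elementary arguments for Lemma 2(a),(c) and for the inequality $\ell<g(\ell)$ in Lemma 6 are adapted from [GG].

All our lemmas are proved in full. Apart from textbook function theory, we use only the fact that a diffeomorphism with negative Schwarzian derivative does not decrease the cross-ratio (3) below [MS, §IV.1].

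## 2. Three discs

Let $S_+=\{0<\arg w<\pi/\alpha\}$, and let $S_-$ be its mirror image in the imaginary axis. For $\rho\ge1$ and $R>0$ put
$$D_{\rho,R}=\mathbb D(0,\rho)\cup\mathbb D(iR,R)\cup\mathbb D(-iR,R).$$
This domain is symmetric and star-shaped about $0$. As $R\to\infty$ it increases to $\mathbb C_{(-\rho,\rho)}$.

**Lemma 1.** *Let $G$ be continuous on $\overline{\mathbb H}$ and holomorphic on $\mathbb H$, with $G(\mathbb H)\subset S_+$ or $G(\mathbb H)\subset S_-$. Suppose that $\overline{G(\mathbb H)}\cap\mathbb R\subset(-\rho,\rho)$. Then for all large $R$,*
$$G\big(\overline{D_{\rho,R}}\cap\overline{\mathbb H}\big)\subset D_{\rho,R}.$$

*Proof.* By reflection we may assume $G(\mathbb H)\subset S_+$. Put
$$u(z)=\operatorname{Im}(-1/z)=\operatorname{Im}z/|z|^2,$$
so that $\mathbb D(iR,R)=\{u>1/(2R)\}$. The function $P(z)=u(G(z)^\alpha)$ is positive and harmonic on $\mathbb H$. Harnack's inequality gives
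$$P(z)\ge P(i)\frac{\operatorname{Im}z}{|z+i|^2}\ge\frac{P(i)}4\,u(z)\qquad(z\in\mathbb H,\ |z|\ge1).$$
Since $\sin\alpha t\le\alpha\sin t$ for $0\le t\le\pi/\alpha$, we have $u(w^\alpha)\le\alpha|w|^{1-\alpha}u(w)$ on $S_+$. Hence, with $\kappa=P(i)/(4\alpha)$,
$$u(G(z))\ge\kappa\,|G(z)|^{\alpha-1}u(z)\qquad(z\in\mathbb H,\ |z|\ge1).\tag{1}$$

Choose $M$ so that $\kappa M^{\alpha-1}>1$ and $|G|\le M$ on $\overline{\mathbb H}\cap\{|z|\le\rho\}$. The set $\overline{G(\mathbb H)}\cap\{|w|\le M\}$ is a compact subset of $\mathbb C_{(-\rho,\rho)}$, so it lies in $D_{\rho,R}$ for all large $R$.

It remains to consider $z\in\overline{D_{\rho,R}}\cap\overline{\mathbb H}$ with $|G(z)|>M$. Such a point has $|z|>\rho$, and therefore $u(z)\ge1/(2R)$. By (1), $u(G(z))>1/(2R)$. So $G(z)\in\mathbb D(iR,R)$. ∎

## 3. Real estimates

In Sections 3 and 4, $f\in\mathcal S_\Theta^{n+1}$ has real $(\delta,\Delta)$-bounds of level $n$. *Constants* depend only on $\alpha,\delta,\Delta,\Theta$. Let $B$ be the largest return time $\tau_\pm$ that occurs in $\Theta$.

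**Lemma 2.** *There is a constant $K>2$ such that, for $0\le k\le n$, the map $F=\mathcal R^kf$ and its renormalization interval $C=(p,q)$ satisfy:*

- (a) $1/K\le|\eta_\pm'|\le K$.
- (b) *$F$ maps $(p,c)$ to the right of $C$, and $(c,q)$ to the left of $C$.*
- (c) *$c-p\ge1/K$ and $q-c\ge1/K$.*
- (d) *If $F^i(x)\in C$ for some $0\le i<B$, then $x\in[1/K,1-1/K]$. In particular, $p$, $q$ and $v_\pm$ lie in this interval.*

*Proof.* In (b)–(d) we treat one side; the other is its mirror image.

(a) The domain and range of $\eta_\pm$ have lengths in $[\delta^\alpha,1]$, and $|\eta_\pm'|$ varies by a factor of at most $e^\Delta$. With $K_0=\alpha e^\Delta\delta^{-\alpha}$ we get $1/K_0\le|\eta'_\pm|\le K_0$ and $F'\le K_0$.

(b) The interval $F((p,c))$ ends at $v_->q$. So $\tau_->1$, and this interval misses $C$ and lies to its right.

(c) We have $c-p\le|F^{\tau_-}((p,c))|\le K_0^B(c-p)^\alpha$, and $\alpha>1$.

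(d) We have $F(x)\le K_0x$ for all $x$: use $F(0)=0$ if $x<c$, and $K_0\delta\ge1$ if $x>c$. By (b), $\delta\le q\le F(p)\le K_0p$. So $F^i(x)\in C$ implies $x\ge K_0^{-i}p\ge\delta K_0^{-B}$. The points $p,q,v_\pm$ are limits of such points $x$. ∎

Let $(0,1)=C_0\supset C_1\supset\cdots$ be the successive open renormalization intervals, in the coordinate of $f$. Let $F_k$ be the first return map to $C_k$, so that $\mathcal R^kf$ is its rescaling. The intermediate iterates of each half of $C_k$ miss $C_k$, and $F_k$ fixes the endpoints of $C_k$. Hence
$$\text{the orbits of the endpoints of }C_k\text{ never enter }C_k.\tag{2}$$

Suppose that a point $x$ first enters $C_k$ at time $t\ge0$. Let $T\ni x$ be the maximal open interval on which $f^t$ is defined and takes values in $C_k$. For $i<t$, the interval $f^i(T)$ contains no endpoint of $C_k$, by (2). So it misses $C_k$, and its closure misses $c$. By maximality, $f^t:T\to C_k$ is a diffeomorphism onto.

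We call $T$ an *entry interval* of $C_k$. The intervals $T,f(T),\dots,f^t(T)$ are entry intervals with different entry times, so they are pairwise disjoint.

**Lemma 3.** *There is a constant $\lambda\in(0,1)$ such that, for $k\le n$, every entry interval of $C_k$ that meets the forward orbit of $C_k$ has length at most $\lambda^k$.*

*Proof.* For intervals $J\Subset T$, with $T',T''$ the components of $T\setminus J$, put
$$[J,T]=\frac{|J|\,|T|}{|T'|\,|T''|}\ \ge\ \frac{|J|}{|T|-|J|}.\tag{3}$$

We use induction on $k$; the case $k=0$ is trivial. Let $J$ be an entry interval of $C_{k+1}$ containing a point $x$ of the forward orbit of $C_{k+1}$. Let $T\ni x$ be the entry interval of $C_k$, with entry time $t$.

By (2), each iterate of $J$ up to its arrival in $C_{k+1}$ either lies in $C_k$ or misses it. So $J\subset T$. Also $f^t(J)$, like $f^t(x)$, lands in $C_{k+1}$ after fewer than $B$ iterates of $F_k$. Lemma 2(d) gives $[f^t(J),C_k]\le K^2$.

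The map $y\mapsto|y-c|^\alpha$ has negative Schwarzian derivative, so it does not decrease cross-ratios. On an interval $Q$, the map $\eta_\pm$ multiplies them by at least $e^{-2\Delta|Q|}$, by the mean value theorem. Since the $f^i(T)$ are disjoint, their images under $y\mapsto|y-c|^\alpha$ have total length at most $c^\alpha+(1-c)^\alpha\le1$. Therefore
$$[J,T]\le K_1:=e^{2\Delta}K^2.$$
By (3), $|J|\le\lambda|T|$ with $\lambda=K_1/(K_1+1)$. ∎

## 4. Extending the diffeomorphic parts

Let $T$ be a bounded open interval with midpoint $x_T$. For $z\in\mathbb C_T$, let $\theta_T(z)\in(0,\pi]$ be the angle under which $T$ is seen from $z$. This function is harmonic on $\mathbb H$, with boundary values $\pi$ on $T$ and $0$ off $\overline T$. Moreover,
$$\theta_T(z)\,|z-x_T|\le2|T|.\tag{4}$$
This is clear if $|z-x_T|\le|T|/2$. Otherwise it follows from $\theta_T(z)\le2\arcsin\frac{|T|}{2|z-x_T|}$.

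**Lemma 4.** *Let $|T|\le r$. Let $\varphi$ be symmetric and univalent on $\mathbb C_T\cap\mathbb D(x_T,r)$, and increasing and bounded on $T$. If $\theta_T(z)>2|T|/r$, then $\varphi(z)$ is defined and*
$$\theta_{\varphi(T)}(\varphi(z))^2\ge\theta_T(z)^2-8|T|^2/r^2 .$$

*Proof.* Translate so that $x_T=0$. By (4), $|z|<r$. We may assume $z\in\mathbb H$.

The map $\varphi$ sends the upper half-disc into $\mathbb H$. On this half-disc the function
$$\zeta\mapsto\theta_{\varphi(T)}(\varphi(\zeta))-\theta_T(\zeta)+\theta_T(r^2/\bar\zeta)$$
is bounded and harmonic. Its lower limit is nonnegative at every boundary point except possibly the endpoints of $T$. Indeed, the last two terms cancel on the semicircle, the first two cancel on $T$, and the middle term vanishes on the rest of the diameter.

By the maximum principle for bounded harmonic functions, the function is nonnegative. Using (4) twice, we get
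$$\theta_{\varphi(T)}(\varphi(z))\ge\theta_T(z)-\frac{2|T||z|}{r^2}\ge\theta_T(z)-\frac{4|T|^2}{r^2\theta_T(z)}>0 .$$
Squaring gives the claim. ∎

**Lemma 5.** *Suppose also that $f\in\mathbf L_r$ with $r\le1$. Let $k\le n$ and assume $\varepsilon:=4\lambda^{k/2}/r\le1$. Then the maps $\eta_\pm^{-1}$ of $\mathcal R^kf$ extend to symmetric univalent maps on $\{z\in\mathbb C_{(0,1)}:\theta_{(0,1)}(z)>\varepsilon\}$.*

*Proof.* Fix a sign. Let $T_0$ be the entry interval of $C_k$ that contains the $f$-image of the corresponding half of $C_k$. Its closure contains the critical value $v_\pm$ of $f$. Put $T_i=f^i(T_0)$, ending with $T_t=C_k$. By Lemma 3 and disjointness,
$$|T_i|\le\lambda^k\le r/16,\qquad\sum_{i=0}^t|T_i|^2\le\lambda^k .$$

Take $z_t$ with $\theta_{T_t}(z_t)>\varepsilon$. Pull it back to points $z_{t-1},z_{t-2},\dots$ by the inverse branches $T_{i+1}\to T_i$, extended by (L1). Lemma 4 gives inductively
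$$\theta_{T_i}(z_i)^2>\varepsilon^2-8\lambda^k/r^2=8\lambda^k/r^2\ge8|T_i|^2/r^2 .$$
So Lemma 4 applies at every step, and $z_t\mapsto z_0$ is defined, symmetric and univalent. By (4),
$$|z_0-v_\pm|\le r/\sqrt2+r/32<r.$$
By (L2) we may compose with the map $\eta_\pm^{-1}$ of $f$. The result extends $y\mapsto|F_{k,\pm}^{-1}(y)-c|^\alpha$, and rescaling gives the required map. ∎

## 5. The limiting tower

Suppose that the theorem is false. Then for every $j\ge3$ there is $r_j\in(0,1]$ such that the conclusion with $\nu=1/j$ fails for arbitrarily large $n$. Choose counterexamples $(f_j,n_j)$, with $f_j\in\mathbf L_{r_j}$, such that
$$\lambda^{n_j/2}/r_j\to0 .\tag{5}$$
The class $\mathbf H(\nu)$ grows as $\nu$ decreases. To reach a contradiction, it is therefore enough to find one $\nu>0$ such that $\mathcal R^{n_j}f_j$ has an extension in $\mathbf H(\nu)$ for infinitely many $j$.

From now on a tilde marks an object that depends on $j$.

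### Passing to the limit

Conjugate $f_j$ by the increasing affine map that sends $c$ to $0$ and gives $C_{n_j}$ length $1$. Let $\tilde A_m$ and $\tilde g_m$ denote $C_{n_j-m}$ and $F_{n_j-m}$ in this coordinate. Thus $\tilde g_0$ is $\mathcal R^{n_j}f_j$ up to a translation. Define $\tilde h_{m,\pm}$ by
$$\tilde h_{m,\pm}(\tilde g_{m,\pm}(x))=|x|^\alpha.$$

By Lemma 2(c),(d),
$$(1-2/K)^{-m}\le|\tilde A_m|\le(K/2)^m,$$
and each half of $\tilde A_m$ has length at least $\delta|\tilde A_m|$. Fix $m$. By Lemma 2, the real maps $\tilde h_{m,\pm}$ are uniformly bi-Lipschitz, and the critical values of $\tilde g_m$ stay away from $0$ and from $\partial\tilde A_m$. By Lemma 5 and (5), the maps $\tilde h_{m,\pm}$ extend univalently to $\{\theta_{\tilde A_m}>\tilde\varepsilon\}$, where $\tilde\varepsilon\to0$.

Apply the Arzelà–Ascoli theorem, the compactness of normalized univalent maps, and a diagonal argument. Along a subsequence, all these objects converge for every $m$, and the limits have the following properties.

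**(T1)** The intervals $A_m=(p_m,q_m)$ increase to $\mathbb R$. The branches
$$g_{m,-}:[p_m,0]\to[p_m,v_{m,-}],\qquad g_{m,+}:[0,q_m]\to[v_{m,+},q_m]$$
are increasing homeomorphisms, and $p_m<v_{m,+}<0<v_{m,-}<q_m$. In particular, they send points of $A_m$ to points of $A_m$.

**(T2)** The maps $h_{m,\pm}$ are symmetric and univalent on $\mathbb C_{A_m}$, and $\tilde h_{m,\pm}\to h_{m,\pm}$ locally uniformly there. We have $h_{m,\pm}(g_{m,\pm}(x))=|x|^\alpha$ for $x\in A_m$ with $\pm x\ge0$.

Each $\tilde g_{m,\pm}$ is a composition of at most $B$ branches of $\tilde g_{m+1}$. We may therefore assume that, for each $m$, the sequence of signs in this composition is eventually independent of $j$. Lemma 2(b) and (2) then give one more property.

**(T3)** The branch $g_{m,\pm}$ is a restriction of the same composition of branches of $g_{m+1}$. This composition applies first $g_{m+1,\pm}$ and next $g_{m+1,\mp}$. The $g_1$-orbits of $p_0$ and $q_0$ avoid $A_0$.

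We now treat the branch $g_{0,+}$. Everything we say has a mirror image for $g_{0,-}$.

### The real extension

Repeated substitution in (T3) gives, for each $m\ge1$,
$$g_{0,+}=g_{m,s_{N-1}}\circ\dots\circ g_{m,s_0}\quad\text{on }[0,q_0].\tag{6}$$
Here $N$ and the signs $s_i$ depend on $m$, and $s_0=+$. Let $L_m$ be the set of all points at which the right side of (6) is defined. It is a closed interval with left endpoint $0$. For $m=1$, write $L_1=L=[0,\ell]$, and let $g:L\to\mathbb R$ be the composition.

**Lemma 6.** *We have $L_m=L$ for all $m\ge1$, and $q_0<\ell<g(\ell)<q_1$.*

*Proof.* For $m=1$ the composition (6) starts with the signs $+,-$. Since $g_{1,+}(q_1)=q_1>0$, we have $q_1\notin L$. So $\ell$ and its successive images lie in $A_1$.

The composition at level $m$ is obtained by replacing each $g_{1,\pm}$ by a block that starts with $g_{m,\pm}$. So a point of $\overline{A_1}$ is in the domain of this block exactly when it is in the domain of $g_{1,\pm}$. It follows that $L_m\cap\overline{A_1}=L$. As $L_m$ is an interval and $\ell<q_1$, we get $L_m=L$.

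Now take $m=1$. The composition is not defined to the right of $\ell$, so some intermediate image of $\ell$ is the right endpoint of the domain of the next branch. That image lies in $A_1$, so it is $0$. The corresponding image of $q_0$ is at most $0$ and avoids $A_0$, so it is at most $p_0$. Hence $q_0<\ell$, and some $g_1$-iterate of $Y=(q_0,\ell)$ contains $(p_0,0)$. Since $g_{0,-}((p_0,0))\ni0$, some point of $Y$ eventually hits $0$ under $g_1$.

On the other hand, $Y$ and its first $N-1$ images are open intervals, each on one side of $0$. If $g(\ell)\le\ell$, then $g(Y)\subset Y$, because $g(q_0)=q_0$. No point of $Y$ would then ever hit $0$. So $g(\ell)>\ell$. ∎

### The inverse branches

Put $X_m=\mathbb H\cup A_m$, a relatively open subset of $\overline{\mathbb H}$. The map $h_{m,+}$ is increasing on $A_m$ and so preserves $\mathbb H$. The map $h_{m,-}$ is decreasing and sends $\mathbb H$ into $-\mathbb H$. On $X_m$ define
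$$G_{m,\pm}=\pm(h_{m,\pm})^{1/\alpha},\qquad \arg h_{m,+}\in[0,\pi],\quad\arg h_{m,-}\in[-\pi,0].$$

The map $G_{m,\pm}$ is continuous and injective, and it sends $\mathbb H$ holomorphically into $S_\pm$. At points of $A_m$ in the range of $g_{m,\pm}$ it equals $g_{m,\pm}^{-1}$. It sends the remaining points of $A_m$ into $\mathbb H$, because $\alpha>1$. Thus $G_{m,\pm}(X_m)\subset X_m$.

With the signs of (6), we may therefore define
$$G=G_{m,s_0}\circ\dots\circ G_{m,s_{N-1}}\quad\text{on }X_m.\tag{7}$$
For every $m$ this map equals $g_{0,+}^{-1}$ on $(v_{0,+},q_0)$. By the reflection principle and the identity theorem, the definitions for different $m$ agree. Since $\bigcup X_m=\overline{\mathbb H}$, we obtain a single map $G$ that is **continuous on all of $\overline{\mathbb H}$** and sends $\mathbb H$ holomorphically into $S_+$.

**Lemma 7.** $\overline{G(\mathbb H)}\cap\mathbb R\subset L$.

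*Proof.* Suppose that $y_i\in\mathbb H$ and $G_{m,s}(y_i)\to x\in A_m$, for some $m$ and some sign $s$. Then $x\in\overline{S_s}\cap\mathbb R$, so $x$ is in the domain of $g_{m,s}$. Moreover,
$$h_{m,s}(y_i)\to|x|^\alpha=h_{m,s}(g_{m,s}(x)).$$
The map $h_{m,s}$ is a homeomorphism of $\mathbb C_{A_m}$ onto its image. Hence $y_i\to g_{m,s}(x)\in A_m$.

Now let $z_i\in\mathbb H$ and $G(z_i)\to x\in\mathbb R$. Choose $m\ge1$ with $x\in A_m$, and apply the preceding observation to the factors of (7) in turn, from left to right. It shows that the composition (6) is defined at $x$. So $x\in L_m=L$. ∎

## 6. Proof of the theorem

**The range.** Fix $\rho\ge2$ with $\overline{A_1}\subset(-\rho,\rho)$. By Lemmas 6 and 7, Lemma 1 applies to $G$ and to its counterpart for the left branch. Fix one $R$ that works for both, and put
$$D=D_{\rho,R},\qquad E=\overline D\cap\overline{\mathbb H}.$$
Then $G(E)$ is a compact subset of $(D\setminus\mathbb R)\cup L$.

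By Lemma 6 there is $b\in(q_0,\ell)$ with $g(b)>\ell$. Put $I=(0,b)$. The interval $g(I)=(v_{0,+},g(b))$ contains $L$. Choose an open interval $J$ with $L\subset J\Subset g(I)$, and set
$$W=(D\setminus\mathbb R)\cup J .$$
This domain is star-shaped about $0$, hence simply connected. Choose a symmetric compact set $Z\subset W$ whose interior contains $G(E)$. By the Riemann mapping theorem, $\operatorname{mod}(Z,W)>0$. None of these choices depends on $j$.

**The real branch for large $j$.** Let $\tilde g$ be the composition of branches of $\tilde g_1$ that corresponds to $g$. It is defined at $0$. For large $j$ it is also defined at $b$, because the intermediate images of $b$ under the limit composition are interior to the domains of the branches. So $\tilde g$ is defined on $[0,b]$ and extends $\tilde g_{0,+}$. For large $j$,
$$J\subset\tilde g(I)\subset(-\rho,\rho).$$

**The complex branch for large $j$.** Fix $m$ with $[-\rho,\rho]\subset A_m$, so that $E$ is a compact subset of $X_m$. Define $\tilde G_{m,\pm}$ and $\tilde G$ by the same formulas as $G_{m,\pm}$ and $G$, using $\tilde h_{m,\pm}$.

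By (T2), $\tilde G_{m,\pm}\to G_{m,\pm}$ uniformly on compact subsets of $X_m$, and all values lie in $\overline{\mathbb H}$. The number of factors in (7) is now fixed. So for large $j$ the map $\tilde G$ is defined on $E$, and $\tilde G\to G$ uniformly there. In particular $\tilde G(E)\subset Z$ for large $j$.

The map $\tilde G$ is continuous and injective on $E$. It sends $D\cap\mathbb H$ holomorphically into $\mathbb H$, and it equals $\tilde g^{-1}$ on $\tilde g(I)$. By Schwarz reflection it defines a symmetric univalent map on the star-shaped domain
$$\tilde V_+=(D\setminus\mathbb R)\cup\tilde g(I).$$
Its image $\tilde U_+$ is symmetric and simply connected, and $\tilde U_+\cap\mathbb R=I$. The inverse map $\tilde U_+\to\tilde V_+$ extends $\tilde g_{0,+}$. Finally,
$$\tilde U_+\subset Z\subset W\subset\tilde V_+\subset D.$$
Hence $\tilde U_+\Subset\tilde V_+$ and
$$\operatorname{mod}(\tilde U_+,\tilde V_+)\ge\operatorname{mod}(Z,W)>0 .$$
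The same construction applies to the left branch, with the same $D$. So $\tilde g_0$ has a power-like extension whose moduli are bounded below independently of $j$.

**The remaining conditions.** The diameter of $D$ is fixed, and the critical point of $\mathcal R^{n_j}f_j$ lies in $[\delta,1-\delta]$. Condition (L1) holds with radius $1$, because $D\supset\mathbb D(0,2)$ contains the $1$-neighbourhood of $\tilde A_0$. Condition (L2) holds with a radius independent of $j$, by (T2) and because $v_{0,\pm}\in A_0$.

Thus there is $\nu>0$ such that $\mathcal R^{n_j}f_j$ has an extension in $\mathbf H(\nu)$ for all large $j$ in our subsequence. This contradicts the choice of $(f_j,n_j)$ and proves the theorem. ∎
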